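\documentclass{amsart}
\usepackage{amssymb, enumerate, mathptmx}
\usepackage[colorlinks]{hyperref}

\newtheorem*{Theorem}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{definition}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fdim}{\operatorname{flat\,dim}}
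\newcommand{\gldim}{\operatorname{gl\,dim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Rlim}{\operatorname{\mathbf{R}lim}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\fm}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Bass numbers of perfectoid algebras]{Bass numbers and Gorenstein dimensions of perfectoid algebras and absolute integral closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees in which a perfectoid algebra over a noetherian local ring has nonzero Bass numbers: they form the interval from the depth of the algebra to the global dimension of the ring. This proves, in a sharp form, a conjecture of Asgharzadeh and Mahdavi that was open in mixed characteristic. We also show that a noetherian local domain, of any characteristic, is Gorenstein when its absolute integral closure has finite Gorenstein projective, flat, or injective dimension. This answers questions of Asgharzadeh and Patankar.
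\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the injective resolution of a large algebra over a noetherian local ring $(R,\fm,k)$. The Bass numbers of an $R$-module $M$ are the ranks of the $k$-vector spaces $\Ext^{i}_{R}(k,M)$. When $M$ is finitely generated they have no gaps between the depth and the injective dimension of $M$; see Fossum, Foxby, Griffith, and Reiten~\cite{FFGR} and Roberts~\cite{Roberts}. For arbitrary modules gaps do occur. Perfectoid algebras are usually far from finitely generated, but they have two properties that make up for this: the residue field splits off a finite free complex over such an algebra (Theorem~\ref{thm:summand}), and its derived completion is concentrated in degree zero (Proposition~\ref{prp:completion}).

Asgharzadeh and Mahdavi conjectured that $R$ is regular if it has a perfectoid algebra $A$, with $\fm A\ne A$, such that $\Ext^{i}_{R}(k,A)=0$ for a single integer $i>\dim R$; see \cite[Introduction, (C)]{AP}. Our first result proves this, and decides what happens in every other degree as well.

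\begin{Theorem}[see Theorem~\ref{thm:bass}]
Let $(R,\fm,k)$ be a noetherian local ring and $A$ a perfectoid $R$-algebra with $\fm A\ne A$. Then
\[
\Ext^{i}_{R}(k,A)\ne 0\quad\text{if and only if}\quad \depth_{R}A\le i\le \gldim R\,.
\]
In particular, if $\Ext^{i}_{R}(k,A)=0$ for one integer $i\ge \depth_{R}A$, then $R$ is regular.
\end{Theorem}

Asgharzadeh and Ishizuka~\cite{AI} proved that $R$ is regular when $A$ has finite injective dimension. Asgharzadeh and Patankar~\cite{AP} verified the conjecture for isolated singularities of mixed characteristic and for perfect closures of $F$-pure rings; they also report that Asgharzadeh has settled it for rings of positive characteristic. The corresponding statements about $\Tor$ are due to Bhatt, Iyengar, and Ma~\cite[Corollary~4.8]{BIM} in degrees at least $\dim R$, and to Hayashi~\cite{Hayashi} in all positive degrees. We know of no earlier result on $\Ext$ covering the degrees below $\dim R$, in any characteristic. To handle these we show that a gap in the Bass numbers of a complete algebra decomposes it as a product of rings (Theorem~\ref{thm:gap}).

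The absolute integral closure $R^{+}$ of a domain $R$ is closely related to perfectoid rings when $k$ has positive characteristic, but not when $R$ contains $\bbQ$. Asgharzadeh asked whether $R$ must be Gorenstein when $R^{+}$ has finite Gorenstein injective dimension; see \cite[Introduction]{AP}. Asgharzadeh and Patankar proved this for normal domains containing $\bbQ$. They asked whether normality is needed, and whether the same holds for Gorenstein projective dimension, which they could treat for normal toric rings~\cite[\S3.1]{AP}. Our second result answers these questions.

\begin{Theorem}[see Theorem~\ref{thm:gorenstein}]
Let $R$ be a noetherian local domain. If the $R$-module $R^{+}$ has finite Gorenstein projective, Gorenstein flat, or Gorenstein injective dimension, then $R$ is Gorenstein.
\end{Theorem}

Neither normality nor excellence is assumed. The main work is in characteristic zero, and is done in Section~\ref{sec:zero}. There we use a root of the polynomial whose coefficients generate $\fm$ to construct a resolution of a nonzero $k$-vector space, of length at most two, whose terms are direct summands of finite sums of copies of $R^{+}$.

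\section{Criteria for regularity}
Rings are commutative, and $(R,\fm,k)$ always denotes a noetherian local ring; algebras over it need not be noetherian. We write $D(R)$ for the derived category of $R$, and $K(\ul g;N)$ for the Koszul complex on a finite sequence $\ul g$ with coefficients in a complex $N$. The depth of an $R$-module $M$ is
\[
\depth_{R}M:=\inf\{j\mid \Ext^{j}_{R}(k,M)\ne 0\}\,.
\]
It can be computed from the Koszul cohomology of $M$ on a system of parameters, so it is at most $\dim R$ when $\fm M\ne M$; see \cite[\S9.1]{BH}.

\begin{definition}
\label{def:builds}
An $R$-module $M$ \emph{builds the residue field} if $k$ is a direct summand, in $D(R)$, of a complex
\[
P:=\quad 0\lra P_{n}\lra \cdots \lra P_{1}\lra P_{0}\lra 0
\]
in which each $P_{s}$ is a direct summand of a finite direct sum of copies of $M$.
\end{definition}

\begin{lemma}
\label{lem:test}
Let $M$ and $N$ be $R$-modules, where $M$ builds the residue field.
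\begin{enumerate}[\quad\rm(1)]
\item If $\Ext^{j}_{R}(N,M)=0$ for all $j\ge i$, then $\Ext^{j}_{R}(N,k)=0$ for all $j\ge i$.
\item If $\Ext^{j}_{R}(M,N)=0$ for $j\gg 0$, then $\Ext^{j}_{R}(k,N)=0$ for $j\gg 0$.
\item If $\Tor_{j}^{R}(N,M)=0$ for $j\gg 0$, then $\Tor_{j}^{R}(N,k)=0$ for $j\gg 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $P$ in Definition~\ref{def:builds} has a finite filtration with subquotients $P_{s}[s]$, for $0\le s\le n$. Under the hypothesis of (1) one has
\[
\Ext^{j}_{R}(N,P_{s}[s])=\Ext^{j+s}_{R}(N,P_{s})=0\quad\text{for $j\ge i$.}
\]
Hence $\Ext^{j}_{R}(N,P)=0$ for $j\ge i$, and the same is true of the direct summand $\Ext^{j}_{R}(N,k)$. The same filtration gives (2) and (3).
\end{proof}

\begin{theorem}
\label{thm:summand}
Let $A$ be an $R$-algebra and $J\supseteq \fm A$ an ideal such that $\fdim_{A}(A/J)$ is finite. Every $A$-algebra $B$ with $JB\ne B$ builds the residue field.
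\end{theorem}

\begin{proof}
Choose $n\ge 1$ and a resolution $F\to A/J$ over $A$ such that $F_{s}$ is free for $s<n$, the module $F_{n}$ is flat, and $F_{s}=0$ for $s>n$. Let $G\to k$ be a resolution by finite free $R$-modules. The structure map $k\to A/J$ lifts to a morphism of complexes $G\to F$, which extends to an $A$-linear morphism $\gamma\colon A\otimes_{R}G\to F$. We factor $\gamma$ through a bounded complex of finite free $A$-modules.

Since $F_{n+1}=0$, the map $\gamma_{n}$ factors through the cokernel $Z$ of the differential $A\otimes_{R}G_{n+1}\to A\otimes_{R}G_{n}$. The $A$-module $Z$ is finitely presented and $F_{n}$ is flat, so by Lazard's theorem $Z\to F_{n}$ factors as $Z\to P_{n}\to F_{n}$ with $P_{n}$ finite free. For $s=n-1,\dots,0$ in turn, let $P_{s}\subseteq F_{s}$ be a submodule that is spanned by finitely many basis elements and contains the images of both $\gamma_{s}$ and $P_{s+1}\to F_{s+1}\to F_{s}$. These modules form a complex $P$, and $\gamma$ factors as $A\otimes_{R}G\to P\to F$.

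Now consider the morphisms of complexes of $R$-modules
\[
G\lra B\otimes_{A}P\lra B\otimes_{A}(A/J)=B/JB\,.
\]
Their composition represents the structure map $k\to B/JB$. This is a nonzero map of $k$-vector spaces, so it has an $R$-linear left inverse. Therefore $k$ is a direct summand of $B\otimes_{A}P$ in $D(R)$.
\end{proof}

\begin{remark}
The hypotheses above are those of \cite[Theorem~2.1]{BIM}, where they are used to deduce vanishing of $\Tor$. The factorization through a finite complex has a precedent, for Koszul complexes, in the proof of \cite[Theorem~5.2]{BIM}. Results on generating derived categories by Frobenius pushforwards are in \cite{BILMP}.
\end{remark}

\subsection{Derived completion}
\label{ss:derived}
Let $\fa$ be an ideal in a ring $S$, generated by a finite sequence $\ul g$. A complex $Y$ is \emph{derived $\fa$-complete} if $\RHom_{S}(S[1/g],Y)=0$ for each $g\in\fa$. We use the following facts; see \cite[Tags 091N and 0A6X]{Stacks} and \cite{DG}.
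\begin{enumerate}[\quad\rm(1)]
\item The derived $\fa$-complete modules are closed under extensions, kernels, cokernels, and limits. If $S\to S'$ is a ring map, an $S'$-module is derived $\fa S'$-complete exactly when it is derived $\fa$-complete.
\item The complex $\Rlim_{m}K(\ul g^{m};S)$ is derived $\fa$-complete. The natural map from $S$ to it becomes a quasi-isomorphism on applying $K(\ul g;-)$.
\item The local cohomology functor $\RG$ is fully faithful on the subcategory of $D(R)$ of derived $\fm$-complete complexes.
\end{enumerate}
We also need an elementary observation. For $h\in\fa$ the complex $K(\ul g,h;N)$ is the direct sum of $K(\ul g;N)$ and its shift, so the acyclicity of $K(\ul g;N)$ depends only on $\fa$. If $\ul x$ generates $\fm$, then $\RHom_{R}(k,K(\ul x;N))$ is a direct sum of shifts of $\RHom_{R}(k,N)$. Thus:
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{3}
\item If $N$ is a complex over an $R$-algebra $A$, and $K(\ul g;N)$ is acyclic for some finite generating set $\ul g$ of $\fm A$, then $\RHom_{R}(k,N)=0$.
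\end{enumerate}

\medskip

The idea of splitting a minimal complex at a vanishing term goes back to the work on finitely generated modules; see \cite{Roberts}. For algebras the splitting turns out to be multiplicative.

\begin{theorem}
\label{thm:gap}
Let $B$ be a derived $\fm$-complete $R$-algebra with $\Ext^{i}_{R}(k,B)=0$ for some integer $i$. There is a decomposition of rings $B=B'\times B''$ such that
\[
\Ext^{j}_{R}(k,B')=0\quad\text{for $j\ge i$}\qquad\text{and}\qquad \Ext^{j}_{R}(k,B'')=0\quad\text{for $j\le i$.}
\]
\end{theorem}

\begin{proof}
Let $I$ be a minimal injective resolution of the $R$-module $B$, and set $X:=\Gamma_{\fm}(I)$. This is a bounded below complex of injective modules that represents $\RG B$. By minimality the differential on $\Hom_{R}(k,I)=\Hom_{R}(k,X)$ is zero, so
\begin{equation}
\label{eq:socle}
\Ext^{j}_{R}(k,B)=\Hom_{R}(k,X^{j})\quad\text{for each $j$.}
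\end{equation}
The module $X^{i}$ is thus $\fm$-power torsion with zero socle, that is to say, $X^{i}=0$. Consequently the map $e\colon X\to X$ that is the identity in degrees below $i$ and zero in degrees above $i$ is a morphism of complexes. It commutes with every morphism of complexes $X\to X$. Each endomorphism of $X$ in $D(R)$ is represented by such a morphism, so $e$ defines a central idempotent in $\End_{D(R)}(X)$.

By \ref{ss:derived}(3) the functor $\RG$ induces an isomorphism of rings
\[
\End_{R}(B)\xra{\ \cong\ }\End_{D(R)}(X)\,.
\]
Let $\varepsilon$ be the central idempotent of $\End_{R}(B)$ that corresponds to $e$. It commutes with multiplication by each element of $B$, and hence it is multiplication by the idempotent $\varepsilon(1)$ of $B$. Set $B':=\varepsilon(B)$ and $B'':=(1-\varepsilon)(B)$. Under \eqref{eq:socle}, the action of $\varepsilon$ on $\Ext^{j}_{R}(k,B)$ is that of $e$: the identity for $j<i$, and zero for $j>i$. This gives the stated vanishing.
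\end{proof}

\begin{corollary}
\label{cor:nogap}
Let $A$ be an $R$-algebra such that $\fdim_{A}(A/\sqrt{\fm A})$ is finite, and let $B$ be a derived $\fm$-complete $A$-algebra. If\, $\Ext^{i}_{R}(k,B)=0$ for some integer $i\ge\depth_{R}B$, then $R$ is regular of dimension less than $i$.
\end{corollary}

\begin{proof}
Set $t:=\depth_{R}B$; the hypothesis forces $t<i$. Write $B=B'\times B''$ as in Theorem~\ref{thm:gap}. Then $\Ext^{t}_{R}(k,B')=\Ext^{t}_{R}(k,B)$ is a nonzero $B'$-module annihilated by $\fm$, so $\fm B'\ne B'$. The ideal $J:=\sqrt{\fm A}$ satisfies $JB'\subseteq\sqrt{\fm B'}$, and hence $JB'\ne B'$. By Theorem~\ref{thm:summand} the $A$-algebra $B'$ builds the residue field.

Since $\Ext^{j}_{R}(k,B')=0$ for all $j\ge i$, Lemma~\ref{lem:test}(1) yields $\Ext^{i}_{R}(k,k)=0$. Thus the projective dimension of $k$ is less than $i$, which is the desired conclusion; see \cite[Theorem~2.2.7]{BH}.
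\end{proof}

\section{Recollections on perfect and perfectoid rings}
In this section we check that perfectoid algebras meet the hypotheses of Corollary~\ref{cor:nogap}, after completion. The results on completions are known in essence; compare \v{C}esnavi\v{c}ius and Scholze~\cite[\S2.1]{CS} and Hayashi~\cite{Hayashi}. We include proofs in the form we need. Fix a prime number $p$.

\subsection{Perfect rings}
A ring $C$ of characteristic $p$ is \emph{perfect} if its Frobenius map is bijective. Its ring of Witt vectors $W(C)$ is then $p$-torsionfree and $p$-adically complete, with $W(C)/p=C$. Each element of $W(C)$ has a unique expansion $\sum_{j\ge 0}[a_{j}]p^{j}$, where $[-]\colon C\to W(C)$ is the multiplicative Teichm\"uller lift.

\begin{lemma}
\label{lem:perfect}
Let $\ul f:=f_{0},\dots,f_{n}$ be elements in a perfect ring $C$, and $\wh C$ the $(\ul f)$-adic completion of $C$. The ring $\wh C$ is perfect and derived $(\ul f)$-complete, and the map $K(\ul f;C)\to K(\ul f;\wh C)$ is a quasi-isomorphism.
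\end{lemma}

\begin{proof}
The Frobenius map induces isomorphisms $C/(\ul f^{p^{e}})\to C/(\ul f^{p^{e+1}})$. Passing to the limit shows that $\wh C$ is perfect.

Fix $m\ge 1$ and $0\le s\le n$, and suppose that $cf_{s}^{pm}$ lies in $(f_{0}^{pm},\dots,f_{s-1}^{pm})$. Taking $p$th roots and multiplying by $(c^{1/p})^{p-1}$ shows that $cf_{s}^{m}$ lies in $(f_{0}^{m},\dots,f_{s-1}^{m})$. As $pm-m\ge m$, we get
\[
\big((f_{0}^{pm},\dots,f_{s-1}^{pm}):f_{s}^{pm}\big)\subseteq \big((f_{0}^{m},\dots,f_{s-1}^{m}):f_{s}^{pm-m}\big)\,.
\]
This says that $\ul f$ is a proregular sequence. By \cite[Lemma~2.7]{Schenzel}, the homology of the inverse system $\{K(\ul f^{m};C)\}_{m}$ is therefore pro-zero in each positive degree. In degree zero it is the surjective system $\{C/(\ul f^{m})\}_{m}$. It follows that $\Rlim_{m}K(\ul f^{m};C)\simeq \wh C$, and \ref{ss:derived}(2) applies.
\end{proof}

\begin{lemma}
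\label{lem:nzd}
If $C$ is perfect, $f$ is in $C$, and $u$ is a unit in $W(C)$, then $\xi:=[f]+pu$ is not a zero divisor in $W(C)$.
\end{lemma}

\begin{proof}
Suppose $\xi a=0$. Since $W(C)$ is $p$-torsionfree and $p$-adically separated, it suffices to show that $p$ divides $a$. Work modulo $p^{2}$ and write $a\equiv [a_{0}]+[a_{1}]p$. One has $\xi^{p}\equiv [f^{p}]$, so $[f^{p}]a\equiv 0$, and this means $f^{p}a_{0}=0=f^{p}a_{1}$. As $C$ is reduced, $fa_{0}=0=fa_{1}$, so $[f]a\equiv 0$. Hence $pua\equiv 0$, and $p$ divides $a$.
\end{proof}

\subsection{Perfectoid rings}
\label{ss:perfectoid}
We use the term \emph{perfectoid} in the sense of \cite[Definition~3.5]{BMS}. Two facts about such a ring $A$ are needed.
\begin{enumerate}[\quad\rm(1)]
\item The ring $A$ is $p$-adically complete, and $A\cong W(C)/(\xi)$ where $C$ is perfect and $\xi=[f_{0}]+pu$ for some $f_{0}\in C$ and unit $u\in W(C)$; see \cite[Lemma~3.6]{BIM}. In particular, $A/pA\cong C/f_{0}C$.
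\item If $J\subseteq A$ is the radical of a finitely generated ideal containing $p$, then $\fdim_{A}(A/J)$ is finite; see \cite[Lemma~3.7]{BIM}. For perfect rings this is due to Aberbach and Hochster~\cite{AH}.
\end{enumerate}
Perfect rings are perfectoid. If $A$ is a nonzero perfectoid $R$-algebra, then $p$ is not a unit in $A$, and so $p\in\fm$.

\begin{lemma}
\label{lem:flatdim}
Suppose that $A$ is a nonzero perfectoid $R$-algebra, or that $R$ is a domain with $p\in\fm$ and $A=R^{+}$. Then $\fdim_{A}(A/\sqrt{\fm A})$ is finite.
\end{lemma}

\begin{proof}
When $A$ is perfectoid this is \ref{ss:perfectoid}(2). That covers $R^{+}$ for $R$ of characteristic $p$, since it is then perfect. In mixed characteristic, choose compatible roots of $p$ and let $\fa$ be the union of the ideals $p^{1/p^{e}}R^{+}$. This ideal is flat, as a directed union of free modules. The ring $R^{+}/\fa$ is perfect, because $R^{+}$ is integrally closed and contains $p$th roots of all its elements. Hence $R^{+}/\sqrt{\fm R^{+}}$ has finite flat dimension over $R^{+}/\fa$, and so also over $R^{+}$.
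\end{proof}

\begin{proposition}
\label{prp:completion}
Let $A$ be a nonzero perfectoid $R$-algebra. There exists a derived $\fm$-complete $A$-algebra $B$ such that $\Ext^{j}_{R}(k,A)\to\Ext^{j}_{R}(k,B)$ is bijective for each $j$.
\end{proposition}

\begin{proof}
Write $A=W(C)/(\xi)$ as in \ref{ss:perfectoid}(1). Let $x_{1},\dots,x_{n}$ generate $\fm$, and choose $f_{1},\dots,f_{n}$ in $C$ that lift their images in $A/pA\cong C/f_{0}C$. Consider the sequences
\[
\ul f:=f_{0},\dots,f_{n}\quad\text{in $C$}\qquad\text{and}\qquad \ul g:=p,[f_{0}],\dots,[f_{n}]\quad\text{in $W(C)$.}
\]
In $A$ one has $[f_{0}]=-pu$, and $[f_{s}]\equiv x_{s}$ modulo $p$ for $s\ge 1$. Since $p$ is in $\fm$, the image of $\ul g$ generates $\fm A$. With $\wh C$ as in Lemma~\ref{lem:perfect}, set
\[
B:=W(\wh C)/(\xi)\,.
\]

Each $W(\wh C)/p^{j}$ is an iterated extension of copies of $\wh C$, and so is derived $(\ul g)$-complete. By \ref{ss:derived}(1) the same is true of the limit $W(\wh C)$, and of the cokernel $B$. Thus $B$ is derived $\fm$-complete.

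Let $N$ be the mapping cone of $W(C)\to W(\wh C)$. As $p$ is not a zero divisor on either ring, $K(\ul g;N)$ is quasi-isomorphic to the cone of $K(\ul f;C)\to K(\ul f;\wh C)$. It is therefore acyclic, by Lemma~\ref{lem:perfect}. By Lemma~\ref{lem:nzd} the cone $N'$ of $A\to B$ is quasi-isomorphic to $K(\xi;N)$, so $K(\ul g;N')$ is acyclic as well. Now \ref{ss:derived}(4) gives $\RHom_{R}(k,N')=0$.
\end{proof}

\section{Applications}
We now prove the results stated in the Introduction. The global dimension of $R$ equals $\dim R$ when $R$ is regular, and is infinite otherwise.

\begin{theorem}
\label{thm:bass}
Let $(R,\fm,k)$ be a noetherian local ring and $A$ a perfectoid $R$-algebra with $\fm A\ne A$. For each integer $i$ one has
\[
\Ext^{i}_{R}(k,A)\ne 0\quad\text{if and only if}\quad \depth_{R}A\le i\le \gldim R\,.
\]
\end{theorem}

\begin{proof}
Vanishing outside the stated range holds by the definitions of depth and of global dimension. Suppose that $i\ge\depth_{R}A$ and $\Ext^{i}_{R}(k,A)=0$. The algebra $B$ from Proposition~\ref{prp:completion} then satisfies $i\ge\depth_{R}B$ and $\Ext^{i}_{R}(k,B)=0$. Given Lemma~\ref{lem:flatdim}, Corollary~\ref{cor:nogap} applies and yields $\gldim R<i$.
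\end{proof}

Part (1) of the next result is the conjecture of Asgharzadeh and Mahdavi. The condition $\fm A\ne A$ cannot be omitted, for without it all the modules in question are zero.

\begin{corollary}
\label{cor:conjecture}
Let $R$ and $A$ be as in Theorem~\ref{thm:bass}, and set $d:=\dim R$.
\begin{enumerate}[\quad\rm(1)]
\item If\, $\Ext^{i}_{R}(k,A)=0$ for some integer $i>d$, then $R$ is regular.
\item One has $\Ext^{d}_{R}(k,A)\ne 0$.
\item If\, $\Ext^{i}_{R}(k,A)=0$ for some integer $i<d$, then $\Ext^{j}_{R}(k,A)=0$ for all $j\le i$. In particular, $A$ has depth $d$ if and only if\, $\Ext^{d-1}_{R}(k,A)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
This follows from Theorem~\ref{thm:bass}, since $\depth_{R}A\le d\le\gldim R$.
\end{proof}

\begin{remark}
For part (1) alone there is a shorter route. A rigidity theorem of Christensen, Iyengar, and Marley~\cite{CIM} shows that vanishing in one degree $i>d$ persists in all higher degrees, and then Theorem~\ref{thm:summand} and Lemma~\ref{lem:test}(1) finish the proof. That argument works for every algebra $B$ over a perfectoid $R$-algebra with $\fm B\ne B$. The example below shows that the statements about lower degrees do not extend in this way.
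\end{remark}

\begin{example}
Let $R$ be a regular local ring of characteristic $p$ and dimension $d\ge 2$, and $E$ the injective hull of $k$. The perfect closure $A:=R_{\perf}$ is faithfully flat over $R$, by Kunz's theorem~\cite{Kunz}. Hence $\Ext^{j}_{R}(k,A)$ is nonzero only for $j=d$, and $\Ext^{j}_{R}(k,A\otimes_{R}E)$ is nonzero only for $j=0$. The trivial extension $A\ltimes(A\otimes_{R}E)$ is thus an $A$-algebra whose Bass numbers are nonzero precisely in degrees $0$ and $d$.
\end{example}

\subsection{Gorenstein dimensions}
\label{ss:gdim}
Let $E$ be the injective hull of $k$ and $M$ an $R$-module. We need only the following properties of Gorenstein dimensions; see Holm~\cite[Theorems~2.20, 3.14, and 2.22]{Holm}.
\begin{enumerate}[\quad\rm(1)]
\item If $M$ has finite Gorenstein projective dimension, then $\Ext^{j}_{R}(M,R)=0$ for $j\gg 0$.
\item If $M$ has finite Gorenstein flat dimension, then $\Tor_{j}^{R}(E,M)=0$ for $j\gg 0$.
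\item If $M$ has finite Gorenstein injective dimension, then $\Ext^{j}_{R}(E,M)=0$ for $j\gg 0$.
\end{enumerate}
When $R$ is Gorenstein, all three dimensions are finite for every $R$-module; see \cite[Theorem~12.3.1]{EJ}.

\medskip

The next result is stated also for perfectoid algebras, since the proof is the same. For those algebras the case of Gorenstein projective dimension is due to Asgharzadeh and Ishizuka~\cite[Corollary~3.4]{AI}.

\begin{theorem}
\label{thm:gorenstein}
Let $(R,\fm,k)$ be a noetherian local ring. Suppose that $R$ is a domain and $A=R^{+}$, or that $A$ is a perfectoid $R$-algebra with $\fm A\ne A$. The following conditions are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item The ring $R$ is Gorenstein.
\item The $R$-module $A$ has finite Gorenstein projective dimension.
\item The $R$-module $A$ has finite Gorenstein flat dimension.
\item The $R$-module $A$ has finite Gorenstein injective dimension.
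\end{enumerate}
\end{theorem}

\begin{proof}
As noted in \ref{ss:gdim}, condition (1) implies the others. For the converses, observe first that $A$ builds the residue field. When $k$ has positive characteristic this follows from Lemma~\ref{lem:flatdim} and Theorem~\ref{thm:summand}; note that $\fm R^{+}\ne R^{+}$ because $R^{+}$ is integral over $R$. In the remaining case $R$ contains $\bbQ$ and $A=R^{+}$, and the assertion is Theorem~\ref{thm:zero} below.

By \ref{ss:gdim} and Lemma~\ref{lem:test}, conditions (2), (3), and (4) thus imply, respectively, that
\[
\Ext^{j}_{R}(k,R)\,,\qquad \Tor_{j}^{R}(E,k)\,,\qquad \Ext^{j}_{R}(E,k)
\]
is zero for $j\gg 0$. These three conclusions are equivalent, for Matlis duality gives
\[
\Ext^{j}_{R}(E,k)\cong\Hom_{R}(\Tor_{j}^{R}(E,k),E)\cong\Ext^{j}_{R}(k,\wh R)\cong\Ext^{j}_{R}(k,R)\,.
\]
The vanishing of $\Ext^{j}_{R}(k,R)$ for $j\gg 0$ means that $R$ is Gorenstein.
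\end{proof}

\section{Characteristic zero}
\label{sec:zero}
In this section we supply the missing case in the proof of Theorem~\ref{thm:gorenstein}. Throughout, $(R,\fm,k)$ is a noetherian local domain containing $\bbQ$, and $R^{+}$ is its integral closure in an algebraic closure $\Omega$ of its field of fractions.

\begin{theorem}
\label{thm:zero}
The $R$-module $R^{+}$ builds the residue field.
\end{theorem}

The proof comes after two lemmas. These concern a finite extension $L\subseteq\Omega$ of $\Frac R$ and the integral closure $S:=R^{+}\cap L$, which need not be noetherian. The first lemma is a Bertini theorem for pencils. As in the usual proof of the Mori--Nagata theorem, we reach $S$ through the completion.

\begin{lemma}
\label{lem:bertini}
There is a set $\mathcal{W}$ of valuations $w\colon L^{\times}\to\bbZ$, trivial on $\bbQ$, with the following properties.
\begin{enumerate}[\quad\rm(1)]
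\item An element $y\in L$ is in $S$ if and only if $w(y)\ge 0$ for all $w\in\mathcal{W}$.
\item Given $\alpha\in L$, all but finitely many $\lambda\in\bbQ$ satisfy $w(\alpha-\lambda)\le 1$ for all $w\in\mathcal{W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite $R$-subalgebra $T\subseteq S$ with field of fractions $L$, and let $\wh T$ be its $\fm$-adic completion. Let $\fp_{1},\dots,\fp_{r}$ be the minimal primes of $\wh T$, and $D_{s}$ the normalization of $\wh T/\fp_{s}$. Each $D_{s}$ is a complete noetherian normal local domain. By flatness $\fp_{s}\cap T=0$, so $L$ embeds in $\Frac D_{s}$. Let $\mathcal{W}$ consist of the restrictions to $L$ of the normalized valuations attached to the height one primes of $D_{1},\dots,D_{r}$.

(1) Write $y=a/b$ with $a,b\in T$. Then $y$ is in $S$ exactly when $a$ is integral over the ideal $bT$. This condition can be tested in the faithfully flat extension $\wh T$, and there modulo each minimal prime; see \cite[Propositions~1.6.2 and 1.1.5]{HS}. It therefore says that $y$ lies in each $D_{s}$. Since these rings are noetherian and normal, (1) follows.

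(2) It suffices to treat the valuations coming from one of the rings $D:=D_{s}$. By Cohen's structure theorem $D$ is finite over a power series ring $D_{0}:=\kappa[[t_{1},\dots,t_{e}]]$, where $\kappa$ is a field of characteristic zero. If $\alpha$ is algebraic over $\kappa$, then $\kappa[\alpha]$ is a subfield of $D$, so $\alpha-\lambda$ is a unit in $D$ unless it is zero. Assume then that $\alpha$ is transcendental over $\kappa$.

The partial derivatives $\partial_{j}:=\partial/\partial t_{j}$ extend uniquely to $\Frac D$. If they all annihilated $\alpha$, they would annihilate the coefficients of its minimal polynomial over $\Frac D_{0}$. Those coefficients would then lie in $\kappa$, as one sees by expanding them in $\kappa((t_{1}))\cdots((t_{e}))$. Hence $\partial_{j}(\alpha)\ne 0$ for some $j$. As $D$ is finite over $D_{0}$, a nonzero multiple $\partial$ of $\partial_{j}$ maps $D$ into itself.

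Let $\fq$ be a height one prime of $D$, with valuation $w$. The derivation $\partial$ maps $\fq^{2}D_{\fq}$ into $\fq D_{\fq}$. So if $w(\alpha-\lambda)\ge 2$ for some $\lambda\in\bbQ$, then $w(\partial\alpha)\ge 1$. Since $\partial\alpha\ne 0$, only finitely many $\fq$ have this property, and for each of them at most one $\lambda\in\bbQ$ satisfies $w(\alpha-\lambda)>0$.
\end{proof}

For $\alpha\in L$ consider the ideal of denominators
\[
\fd(\alpha):=\{y\in S\mid \alpha y\in S\}\,.
\]
We realize it as an eigenspace in a double cover, a standard device for divisorial ideals.

\begin{lemma}
\label{lem:denominators}
For each $\alpha\in L$, the $R$-module $\fd(\alpha)$ is isomorphic to a direct summand of $R^{+}$. In particular, this holds for $S=\fd(1)$.
\end{lemma}

\begin{proof}
Choose distinct rational numbers $\lambda$ and $\mu$, different from $\alpha$, that satisfy the conclusion of Lemma~\ref{lem:bertini}(2). Let $\beta\in\Omega$ be a square root of $\gamma:=(\alpha-\lambda)(\alpha-\mu)$.

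Fix $w\in\mathcal{W}$. If $w(\alpha)<0$, then $w(\gamma)=2w(\alpha)$. If $w(\alpha)\ge 0$, both factors of $\gamma$ have value $0$ or $1$, and they cannot both have value $1$; thus $w(\gamma)$ is $0$ or $1$. In either case, for $y\in L$ the inequality $2w(y)+w(\gamma)\ge 0$ is equivalent to $w(y)\ge\max\{0,-w(\alpha)\}$, since $w$ takes integer values. As $y\beta$ is in $R^{+}$ exactly when $y^{2}\gamma$ is in $S$, Lemma~\ref{lem:bertini}(1) gives
\begin{equation}
\label{eq:eigenspace}
\fd(\alpha)=\{y\in L\mid y\beta\in R^{+}\}\,.
\end{equation}

Let $\tau\colon\Omega\to L$ be the normalized trace. Thus $\tau(z)$ is the average of the elements $\sigma(z)$, where $\sigma$ runs over the Galois group of any finite Galois extension of $L$ containing $z$. For $z\in R^{+}$ the element $\beta\,\tau(z/\beta)$ is an average of elements $\pm\sigma(z)$, because $\sigma(\beta)=\pm\beta$. It is therefore in $R^{+}$, as $R$ contains $\bbQ$. By \eqref{eq:eigenspace}, the assignment $z\mapsto\tau(z/\beta)$ is an $R$-linear map $R^{+}\to\fd(\alpha)$. It is a left inverse to the map $y\mapsto y\beta$.
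\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We may assume $\fm\ne 0$. Let $x_{0},\dots,x_{n}$ be nonzero elements that generate $\fm$, and take for $L$ the splitting field of the polynomial
\[
\Phi(t):=x_{0}+x_{1}t+\dots+x_{n}t^{n}\,.
\]
For each root $\alpha$ of $\Phi$, consider the ideal $\fc(\alpha):=\fd(\alpha)+\alpha\,\fd(\alpha)$ of $S$.

We claim that $\fm\subseteq\fc(\alpha)$; this is a form of Kronecker's theorem on contents of polynomials. Write $\Phi(t)=(t-\alpha)(y_{0}+\dots+y_{n-1}t^{n-1})$ and set $y_{-1}=0=y_{n}$, so that
\begin{equation}
\label{eq:kronecker}
x_{j}=y_{j-1}-\alpha y_{j}\quad\text{for $0\le j\le n$.}
\end{equation}
Let $V$ be a valuation ring of $L$ containing $R$. If $\alpha$ is in $V$, then \eqref{eq:kronecker} shows by descending induction on $j$ that each $y_{j}$ is in $V$. Otherwise $\alpha^{-1}$ is in $V$, and the same follows by ascending induction. Hence each $y_{j}$ is in $S$, and by \eqref{eq:kronecker} so is $\alpha y_{j}$. Thus $y_{j}$ is in $\fd(\alpha)$, and one more use of \eqref{eq:kronecker} proves the claim.

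Suppose first that $\fc(\alpha)\ne S$ for some root $\alpha$. The sequence
\[
0\lra \fd(\alpha^{2})\xra{\ z\,\mapsto\,(-\alpha z,\,z)\ }\fd(\alpha)\oplus\fd(\alpha)\xra{\ (y,z)\,\mapsto\, y+\alpha z\ }S\lra S/\fc(\alpha)\lra 0
\]
is exact. Indeed, $z$ and $\alpha z$ are both in $\fd(\alpha)$ exactly when $z$, $\alpha z$, and $\alpha^{2}z$ are in $S$. The middle condition follows from the other two, since $(\alpha z)^{2}=z\cdot\alpha^{2}z$ and $S$ is integrally closed. By the claim, $S/\fc(\alpha)$ is a nonzero $k$-vector space, so it has $k$ as a direct summand. Given Lemma~\ref{lem:denominators}, the first three terms of the sequence form a complex as in Definition~\ref{def:builds}.

Suppose now that $\fc(\alpha)=S$ for every root $\alpha$, and let $\fn$ be a maximal ideal of $S$. For each root there is an element $y\in\fd(\alpha)$ such that $y$ or $\alpha y$ is not in $\fn$. Thus $\alpha$ or $\alpha^{-1}$ lies in $S_{\fn}$. It follows that $\Phi=c\,\Psi$, where $c\in L^{\times}$ and $\Psi$ is a product of linear polynomials over $S_{\fn}$ that are nonzero modulo $\fn$. Then $\Psi$ has a unit coefficient, and so $\fm S_{\fn}=cS_{\fn}$. The ideal $\fm S$ is thus finitely generated and locally principal, hence invertible, and so it is a direct summand of a finite free $S$-module. The complex $0\to\fm S\to S\to 0$ resolves the nonzero $k$-vector space $S/\fm S$. By Lemma~\ref{lem:denominators}, it is a complex as in Definition~\ref{def:builds}.
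\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
I.~M. Aberbach and M.~Hochster, \emph{Finite Tor dimension and failure of coherence in absolute integral closures}, J. Pure Appl. Algebra \textbf{122} (1997), 171--184.

\bibitem{AI}
M.~Asgharzadeh and R.~Ishizuka, \emph{Homological detection by perfectoid algebras}, preprint 2026, arXiv:2607.17801.

\bibitem{AP}
M.~Asgharzadeh and S.~Patankar, \emph{Remarks on some homological problems regarding infinite integral extensions}, preprint 2026, arXiv:2608.09473.

\bibitem{BILMP}
M.~R. Ballard, S.~B. Iyengar, P.~Lank, A.~Mukhopadhyay, and J.~Pollitz, \emph{High Frobenius pushforwards generate the bounded derived category}, arXiv:2303.18085.

\bibitem{BIM}
B.~Bhatt, S.~B. Iyengar, and L.~Ma, \emph{Regular rings and perfect(oid) algebras}, Comm. Algebra \textbf{47} (2019), 2367--2383.

\bibitem{BMS}
B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 219--397.

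\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1998.

\bibitem{CS}
K.~\v{C}esnavi\v{c}ius and P.~Scholze, \emph{Purity for flat cohomology}, Ann. of Math. (2) \textbf{199} (2024), 51--180.

\bibitem{CIM}
L.~W. Christensen, S.~B. Iyengar, and T.~Marley, \emph{Rigidity of Ext and Tor with coefficients in residue fields of a commutative noetherian ring}, Proc. Edinb. Math. Soc. (2) \textbf{62} (2019), 305--321.

\bibitem{DG}
W.~G. Dwyer and J.~P.~C. Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. \textbf{124} (2002), 199--220.

\bibitem{EJ}
E.~E. Enochs and O.~M.~G. Jenda, \emph{Relative homological algebra}, de Gruyter Expositions in Mathematics, vol.~30, Walter de Gruyter, 2000.

\bibitem{FFGR}
R.~Fossum, H.-B. Foxby, P.~Griffith, and I.~Reiten, \emph{Minimal injective resolutions with applications to dualizing modules and Gorenstein modules}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{45} (1975), 193--215.

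\bibitem{Hayashi}
K.~Hayashi, \emph{Regular rings and perfectoid towers}, preprint 2026, arXiv:2605.27337.

\bibitem{Holm}
H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{189} (2004), 167--193.

\bibitem{HS}
C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Mathematical Society Lecture Note Series, vol.~336, Cambridge University Press, 2006.

\bibitem{Kunz}
E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{Roberts}
P.~Roberts, \emph{Two applications of dualizing complexes over local rings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 103--106.

\bibitem{Schenzel}
P.~Schenzel, \emph{Proregular sequences, local cohomology, and completion}, Math. Scand. \textbf{92} (2003), 161--180.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

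\end{thebibliography}
\end{document}
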